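\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\disc}{\mathfrak D}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\renewcommand{\le}{\leqslant}
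\renewcommand{\ge}{\geqslant}

\title[A short proof of omega bounds for the Piltz divisor problem]
{A short proof of the omega bounds\\ for the Piltz divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the omega bounds of Karak and Mahatab for the
Piltz divisor problem over number fields, with the same exponents and
signs. An Euler product on the real axis replaces their Selberg--Delange
counting theorem, and the error term is tested directly against a finite
Riesz product. The proof starts from the pole and the functional equation
of the Dedekind zeta function. It uses no Artin $L$-functions and no
zero-free region.
\end{abstract}
\maketitle

\section{Introduction}
The Piltz divisor problem concerns the partial sums of the coefficients of
a power of a Dedekind zeta function. It contains both the divisor problem
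of Dirichlet and the circle problem of Gauss. The purpose of this paper is
to reach the largest known omega bounds for its error term by a simpler
route.

Fix a number field $K$ with $r_1$ real and $2r_2$ complex embeddings, and
put $m=r_1+2r_2$. Fix also an integer $k\ge1$ such that $\mu:=mk\ge2$. We
write $\zeta_K(s)^k=\sum_{n\ge1}a(n)n^{-s}$ for $\Real s>1$, and
\begin{equation*}
 \Delta_K^{(k)}(x)=\sum_{n\le x}a(n)
 -\Res_{s=1}\left(\zeta_K(s)^k\frac{x^s}{s}\right),\qquad x>0.
\end{equation*}
For a positive function $g$, the statements $F=\Omega_+(g)$,
$F=\Omega_-(g)$ and $F=\Omega(g)$ mean that $F/g$, $-F/g$ and $|F|/g$,
respectively, have a positive upper limit at infinity. We abbreviate
$\log\log x$ to $\log_2x$ and $\log\log\log x$ to $\log_3x$. All constants
may depend on $K$ and $k$.

The bounds involve the group $G=\Gal(L/\Q)$, where $L$ is the Galois
closure of $K$. Let $v(g)$ count the embeddings $K\to L$ fixed by
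$g\in G$, and let $\delta_\nu$ be the proportion of $g\in G$ with
$v(g)=\nu$. Set
\begin{equation}\label{eq:constants}
 \alpha=\frac{\mu+1}{2\mu},\quad \eta=\frac{\mu-1}{2\mu},\quad
 q=\frac1\alpha,\quad
 \Theta=\sum_{\nu=1}^m\delta_\nu(k\nu)^q,\quad
 \kappa=\alpha(\Theta-1).
\end{equation}
Note that $\Theta$ is the average of $(kv)^q$ over $G$, and that
$\Theta>0$. Let $R$ be the number of $\nu\ge1$ with $\delta_\nu>0$.

After work of Szeg\H{o} and Walfisz~\cite{sw} and of
Hafner~\cite{hafner}, Girstmair, K\"uhleitner, M\"uller and
Nowak~\cite{gkmn} carried the method of Soundararajan~\cite{sound} over to
number fields. They showed that
\begin{equation*}
 \Delta_K^{(k)}(x)=\Omega\!\left((x\log x)^\eta(\log_2x)^\kappa
 (\log_3x)^{-\alpha R/2-\eta}\right).
\end{equation*}
Sourmelidis~\cite{sour} and Mahatab~\cite{mahatab} brought the resonance
method to the classical cases, and Karak and Mahatab~\cite{km1} used it to
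raise the last exponent to $-\alpha R/2$ for every $K$. Roy, Sahoo and
Vatwani~\cite{rsv} have extended that bound to Riesz sums. For the divisor
and circle problems, Lamzouri~\cite{lamzouri} eliminated the power of
$\log_3x$ and determined the sign. Building on his work, Karak and Mahatab
obtained the following result~\cite[Theorem~1.1]{km2}, which we prove
again here.

\begin{theorem}[Karak and Mahatab]\label{thm:main}
Suppose that $mk\ge2$, and take $\alpha$, $\eta$, $\kappa$
from~\eqref{eq:constants}.
\begin{enumerate}[label=(\roman*)]
\item We have
\begin{equation*}
 \Delta_K^{(k)}(x)=
 \begin{cases}
 \Omega_+\!\left((x\log x)^\eta(\log_2x)^\kappa\right),
   &kr_1\equiv2,3,4\pmod8,\\[2pt]
 \Omega_-\!\left((x\log x)^\eta(\log_2x)^\kappa\right),
   &kr_1\equiv0,6,7\pmod8.
 \end{cases}
\end{equation*}
\item In the remaining classes $kr_1\equiv1,5\pmod8$, we have
\begin{equation*}
 \Delta_K^{(k)}(x)=\Omega\!\left((x\log x)^\eta(\log_2x)^\kappa
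 (\log_3x)^{-\alpha/2}\right).
\end{equation*}
\end{enumerate}
\end{theorem}

Let us explain how the proof differs from that in~\cite{km2}. The first
task is to find many large values of $a(n)n^{-\alpha}$.
In~\cite{lamzouri} and~\cite{km2} these are counted asymptotically, by the
Selberg--Delange method in the form given by Balasubramanian and
Ramachandra~\cite{br}. Over a number field this calls for complex powers of
Artin $L$-functions, a zero-free region and a Hankel contour, and
part~(ii) calls for uniformity in a further parameter. But an omega bound
needs $M$ large coefficients only for \emph{infinitely many} $M$. In
Section~\ref{sec:counting} we read this off from the rate at which
$\sum a(n)^qn^{-1-\eps}$ diverges as $\eps\to0^+$. For part~(ii) we keep
the concentration and pigeonhole idea of~\cite{km2}. The concentration now
comes from Chebyshev's inequality, because an Euler product makes the
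primes exactly independent.

The second task is to turn large coefficients into large values of the
error term. In~\cite{km2} one smooths the error term, quotes a Vorono\"i
formula proved in~\cite{km1} by stationary phase, applies a long
resonator, and then removes the smoothing. In Section~\ref{sec:resonance}
we average the error term itself against a trigonometric polynomial. We
use Lamzouri's Gamma kernel~\cite{lamzouri}, which remains the source of
the signs. Such an average is a combination of values of a Laplace
transform, and we compute these from the functional equation. Our
polynomial is a Riesz product, for which the resonance inequality reduces
to a one-line identity. For part~(ii) we convolve the product with an odd
kernel, a device taken from~\cite{km2} and, through it, from Bondarenko
and Seip~\cite{bs}.

The tools of this second step are classical. Laplace transforms of lattice
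point errors go back to Hardy~\cite{hardy}, and Ingham~\cite{ingham} and
Gangadharan~\cite{gang} combined them with products of Fej\'er kernels.
Riesz products are used in the same spirit in Sidon's theorem on lacunary
series~\cite[Chapter~VI]{zygmund}, and the resonator of
Sourmelidis~\cite{sour} is a close relative. The reduction to a single
gamma factor in Lemma~\ref{lem:voronoi} is as in Chandrasekharan and
Narasimhan~\cite{cn}.

\begin{remark}
The argument in~\cite{km2} also yields an asymptotic formula for the sum
of the $M$ largest coefficients, and it locates a large value between $X$
and a fixed power of $X$ for every large $X$. Neither fact is part of
Theorem~\ref{thm:main}, and we do not recover them. The applications
in~\cite[Section~5]{km2} need only the theorem.
\end{remark}

\section{A counting argument}\label{sec:counting}

The function $a$ is multiplicative and its values are nonnegative
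integers. Each Euler factor of $\zeta_K^k$ is a product of at most $\mu$
geometric series. Hence $a(p^j)\le(j+1)^\mu$, and so
$a(n)\ll_\eps n^\eps$. If $p$ is unramified in $L$, then
$a(p)=kv(\Frob_p)$. For $\B\subset\N$ and integers $l\ge0$, put
\begin{equation*}
 D_\eps(\B)=\sum_{n\in\B}\frac{a(n)^q}{n^{1+\eps}},\qquad
 \B_l=\{n:2^l\le a(n)^q<2^{l+1}\}.
\end{equation*}

\begin{lemma}\label{lem:euler}
As $\eps\to0^+$, we have
\begin{equation*}
 D_\eps(\N)\gg\eps^{-\Theta}\qquad\text{and}\qquad
 \max_{l}D_\eps(\B_l)\gg\eps^{-\Theta}\bigl(\log(1/\eps)\bigr)^{-1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
We recall an argument of Kronecker and Frobenius. Let $\psi(g)$ be the
number of fixed points of $g$ in some finite $G$-set. Summing over primes
unramified in $L$, we have
\begin{equation}\label{eq:kronecker}
 \sum_p\frac{\psi(\Frob_p)}{p^{1+\eps}}
 =\Bigl(\frac1{|G|}\sum_{g\in G}\psi(g)\Bigr)\log\frac1\eps+O(1).
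\end{equation}
Indeed, it is enough to treat a single orbit $G/J$, for which the average
of $\psi$ is one. Then $\psi(\Frob_p)$ counts the prime ideals of norm $p$
in the fixed field $F=L^J$. So the left side is
$\log\zeta_F(1+\eps)+O(1)$, and $\zeta_F$ has a simple pole at $1$.

The action on $j$-tuples of embeddings gives~\eqref{eq:kronecker} for
$\psi=v^j$, for each $j\ge0$. Since $v$ takes finitely many values,
$(kv)^q$ is a polynomial in $v$. By linearity,
$\sum_pa(p)^qp^{-1-\eps}=\Theta\log(1/\eps)+O(1)$. As $a(p)$ is bounded,
this gives
\begin{equation*}
 D_\eps(\N)\ge\prod_p\bigl(1+a(p)^qp^{-1-\eps}\bigr)\gg\eps^{-\Theta}.
\end{equation*}

Now choose $n=\prod_pp^{e_p}$ at random, with probability
$a(n)^qn^{-1-\eps}/D_\eps(\N)$. By the Euler product, the exponents $e_p$
are independent, and $e_p=j$ has probability at most
$a(p^j)^qp^{-j(1+\eps)}$. The variance of
$\log a(n)=\sum_p\log a(p^{e_p})$ is therefore at most
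\begin{equation*}
 \sum_p\sum_{j\ge1}
 \frac{(j+1)^{\mu q}\bigl(\mu\log(j+1)\bigr)^2}{p^{j(1+\eps)}}
 \ll\sum_p\frac1{p^{1+\eps}}\ll\log\frac1\eps.
\end{equation*}
By Chebyshev's inequality, some $O(\sqrt{\log(1/\eps)})$ of the sets
$\B_l$ together have probability at least $1/2$. The most likely of them
gives the second estimate.
\end{proof}

\subsection{Selection of large coefficients}
For $\rho\in\{0,1/2\}$, we write
\begin{equation*}
 f(n)=a(n)n^{-\alpha},\qquad
 W_\rho(y)=y^\eta(\log y)^\kappa(\log_2y)^{-\rho\alpha}.
\end{equation*}

\begin{proposition}\label{prop:select}
Let $\rho\in\{0,1/2\}$. For infinitely many $M$ there is a set $\M$ of $M$
positive integers, with largest element $N$, such that
\begin{equation*}
 \sum_{n\in\M}f(n)\gg W_\rho(M)\qquad\text{and}\qquad\log N\ll\log M.
\end{equation*}
When $\rho=1/2$, we may also require that $\M\subset[N/4,N]$.
\end{proposition}

\begin{proof}
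When $a(n)>0$, put $b_n=f(n)^{-q}=na(n)^{-q}$, so that
$\sqrt n\ll b_n\le n$. Let $\mathcal S_j$ be the set of these $n$ with
$2^j\le b_n<2^{j+1}$. Define $M_j=|\mathcal S_j|$ if $\rho=0$, and
$M_j=\max_l|\mathcal S_j\cap\B_l|$ if $\rho=1/2$.

For $n\in\mathcal S_j$ we have
$a(n)^qn^{-1-\eps}\le b_n^{-1-\eps}\le2^{-j(1+\eps)}$, and only finitely
many $n$ have $b_n<4$. Thus Lemma~\ref{lem:euler} gives, as $\eps\to0^+$,
\begin{equation*}
 \sum_{j\ge2}\frac{M_j}{2^j}\,2^{-j\eps}
 \gg\eps^{-\Theta}\bigl(\log(1/\eps)\bigr)^{-\rho}
 \gg\sum_{j\ge2}\frac{j^{\Theta-1}}{(\log j)^{\rho}}\,2^{-j\eps}.
\end{equation*}
For the second inequality, note that the terms $j\le\eps^{-1/2}$
contribute $O(\eps^{-\Theta/2})$, that $\log j\gg\log(1/\eps)$ in the
others, and that $\sum_jj^{\Theta-1}2^{-j\eps}\ll\eps^{-\Theta}$. The sum
on the right tends to infinity as $\eps\to0^+$, so $M_j/2^j$ cannot be
$o(j^{\Theta-1}(\log j)^{-\rho})$. Hence, for some $c>0$ and infinitely
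many $j$,
\begin{equation*}
 M_j\ge M:=\bigl\lceil c\,2^jj^{\Theta-1}(\log j)^{-\rho}\bigr\rceil.
\end{equation*}

Let $\M$ consist of $M$ elements of the set counted by $M_j$. Then
$\log N\ll j\asymp\log M$, and
$2^j\asymp M(\log M)^{1-\Theta}(\log_2M)^\rho$. Therefore
$\sum_{n\in\M}f(n)\ge M2^{-(j+1)\alpha}\gg W_\rho(M)$. Finally, every
$n=b_na(n)^q$ in $\mathcal S_j\cap\B_l$ lies in $[2^{j+l},2^{j+l+2})$,
which gives the last assertion.
\end{proof}

\section{The Laplace transform and resonance}\label{sec:resonance}

Let $\disc$ be the absolute value of the discriminant of $K$, and put
\begin{equation*}
 c_0=\frac{(2\pi\mu)^\mu}{\disc^k},\qquad
 E(t)=t^{-\mu\eta}\Delta_K^{(k)}(t^\mu/c_0),\qquad
 \lambda_n=n^{1/\mu},\qquad \beta=\frac\pi4(kr_1-3).
\end{equation*}
Trivial estimation gives $E(t)\ll1+t^\mu$ for all $t>0$. For $T\ge1$, we
denote the mean with respect to Lamzouri's kernel by
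\begin{equation*}
 \mean{F}=\frac1{\Gamma(1/4)T^{1/4}}
 \int_0^\infty F(t)\,t^{-3/4}e^{-t/T}\,dt.
\end{equation*}
For real $y$, the function $\varphi(y)=\mean{e^{iyt}}=(1-iyT)^{-1/4}$
satisfies
\begin{equation}\label{eq:sector}
 |\arg\varphi(y)|<\frac\pi8,\qquad
 \mean{\cos yt}\ge\frac12|\varphi(y)|,\qquad
 |\varphi(y)|\le(T|y|)^{-1/4}.
\end{equation}

\subsection{A Vorono\"i formula in the mean}
We use the following standard facts (see~\cite[Chapter~VII, \S5]{neukirch}
and~\cite[Chapter~5]{ik}). The function $Z(s)=\zeta_K(s)^k$ is holomorphic
except at $s=1$, grows at most polynomially in vertical strips, and
satisfies $Z(s)=\chi(s)Z(1-s)$, where
\begin{equation*}
 \chi(s)=\disc^{k(1/2-s)}\bigl(2(2\pi)^{s-1}\Gamma(1-s)\bigr)^\mu
 \Bigl(\sin\frac{\pi s}2\Bigr)^{k(r_1+r_2)}
 \Bigl(\cos\frac{\pi s}2\Bigr)^{kr_2}.
\end{equation*}

\begin{lemma}\label{lem:voronoi}
Let $c_1=(2\pi c_0)^{-1/2}$. Uniformly for $T\ge1$ and $\xi\ge0$,
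\begin{equation*}
 \mean{E(t)e^{-i\xi t}}
 =c_1e^{i\beta}\sum_{|\lambda_n-\xi|<1/2}f(n)\varphi(\lambda_n-\xi)
 +O\!\left((1+\xi)^{\mu/2}T^{-1/4}\right).
\end{equation*}
\end{lemma}

\begin{proof}
Put $w=1/T+i\xi$ and $B=1+\xi\ge|w|$. We must evaluate
$\mathcal L=\int_0^\infty E(t)t^{-3/4}e^{-wt}\,dt$. Throughout, $z$ stands
for $\mu(\eta-s)$, and powers take their principal values. For
$\Real s>1/2$ we have
\begin{equation*}
 \int_0^\infty t^{\mu s-\mu\eta-3/4}e^{-wt}\,dt
 =\Gamma(\tfrac14-z)w^{z-1/4},
\end{equation*}
and the right side decays exponentially in vertical strips because
$|\arg w|<\pi/2$. By Mellin inversion, the sum in the definition of
$\Delta_K^{(k)}$ contributes
\begin{equation}\label{eq:mellin}
 \frac1{2\pi i}\int_{\Real s=2}
 \frac{Z(s)}{s\,c_0^{s}}\,\Gamma(\tfrac14-z)w^{z-1/4}\,ds
\end{equation}
to $\mathcal L$, while the main term subtracts the residue of this
integrand at $s=1$. We move the line to $\Real s=-1/(2\mu)$, that is, to
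$\Real z=\mu/2$. The other poles crossed lie among $z=(\mu-1)/2$ and
$z=\frac14,\frac54,\dots$. They are simple and satisfy
$0\le z-\frac14\le\mu/2$, so their residues are $O(B^{\mu/2})$.

On the new line, $Z(1-s)=\sum_nf(n)\lambda_n^{-z}$ converges absolutely.
Stirling's formula gives
\begin{equation*}
 \frac{\Gamma(1-s)^\mu}{s}
 =-(2\pi)^{(\mu-1)/2}\mu^{\mu s-\mu/2+1}\,\Gamma(z)
 \bigl(1+O(|z|^{-1})\bigr).
\end{equation*}
As $\Imag s\to\pm\infty$, the product of the trigonometric factors in
$\chi(s)$ is $-2^{-\mu}e^{\pm i(\pi z/2+\beta)}$, with an exponentially
small relative error. It follows that, on the whole line,
\begin{equation*}
 \frac{\chi(s)}{s\,c_0^{s}}
 =2\mu c_1\Gamma(z)\cos\Bigl(\frac{\pi z}2+\beta\Bigr)
 +O\bigl(|z|^{(\mu-3)/2}\bigr).
\end{equation*}
There we also have
$\Gamma(\frac14-z)w^{z-1/4}\ll B^{\mu/2}|z|^{-\mu/2-1/4}$, uniformly in
$\arg w$. So the error term contributes
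$\ll B^{\mu/2}\int|z|^{-7/4}|dz|\ll B^{\mu/2}$, and we arrive at
\begin{equation}\label{eq:L}
 \mathcal L=c_1\sum_nf(n)
 \left(e^{i\beta}I(-i\lambda_n)+e^{-i\beta}I(i\lambda_n)\right)
 +O(B^{\mu/2}),
\end{equation}
where
\begin{equation*}
 I(u)=\frac1{2\pi i}\int_{\Real z=\mu/2}
 \Gamma(z)\Gamma(\tfrac14-z)u^{-z}w^{z-1/4}\,dz.
\end{equation*}

Taken over $\Real z=1/8$ instead, the last integral is the Mellin inverse
of Euler's beta integral, and equals $\Gamma(1/4)(u+w)^{-1/4}$. Allowing
for the poles between the two lines, we get
\begin{equation*}
 \frac{I(u)}{\Gamma(1/4)}=(u+w)^{-1/4}
 -\sum_{0\le j<\mu/2-1/4}\binom{-1/4}{j}w^ju^{-j-1/4}.
\end{equation*}
Let $u=\pm i\lambda_n$. If $\lambda_n\ge2B$, the right side is the tail of
a binomial series, and is $O((B/\lambda_n)^{\mu/2})$. If $\lambda_n<2B$,
each term of the finite sum obeys this same bound. So does $(u+w)^{-1/4}$,
which is $O(1)$, unless $u=-i\lambda_n$ and $|\lambda_n-\xi|<1/2$. In that
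case it equals $T^{1/4}\varphi(\lambda_n-\xi)$. We insert this
in~\eqref{eq:L}, recall that $\sum_nf(n)\lambda_n^{-\mu/2}<\infty$, and
divide by $\Gamma(1/4)T^{1/4}$.
\end{proof}

\subsection{A Riesz product}
Let $\M$ be a set of $M\ge1$ positive integers with largest element $N$.
From now on we take
\begin{equation}\label{eq:riesz}
 T=(4^MN)^{4\mu},\qquad
 P(t)=\prod_{n\in\M}(1+\cos\lambda_nt)=\sum_{\xi}c(\xi)\cos\xi t.
\end{equation}
The last sum is finite, its frequencies lie in $[0,MN]$, and its
coefficients are nonnegative, with $c(0)\ge1$ and
$\sum_\xi c(\xi)=2^M$. Clearly $P\ge0$, and $\mean P\ge1$
by~\eqref{eq:sector}.

\begin{lemma}\label{lem:resonance}
Let $\theta$ be within $\pi/4$ of $\beta$ modulo $2\pi$. Let
$\omega:[0,\infty)\to[0,1]$ satisfy $\omega(\xi)\ge1/5$ whenever
$|\xi-\lambda_n|<1/2$ for some $n\in\M$. Put
\begin{equation*}
 Q(t)=\sum_\xi c(\xi)\omega(\xi)\cos(\xi t+\theta).
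\end{equation*}
Then
\begin{equation*}
 \mean{EQ}\ge\frac{c_1}{30}\mean P\sum_{n\in\M}f(n)-O(1).
\end{equation*}
\end{lemma}

\begin{proof}
Let $n\in\M$. The identity
\begin{equation*}
 (2\cos y-1)(1+\cos y)=\cos y+\cos2y
\end{equation*}
shows that $(2\cos\lambda_nt-1)P(t)$ is a cosine polynomial with
nonnegative coefficients. Its mean is nonnegative by~\eqref{eq:sector}, so
\begin{equation*}
 \mean P\le2\mean{P(t)\cos\lambda_nt}
 \le\sum_\xi c(\xi)
 \bigl(|\varphi(\lambda_n-\xi)|+|\varphi(\lambda_n+\xi)|\bigr).
\end{equation*}
The values $\varphi(y)$ with $|y|\ge1/2$ contribute at most
$2^{M+1}(T/2)^{-1/4}\le\frac12\le\frac12\mean P$. Hence
\begin{equation}\label{eq:near}
 \sum_{|\xi-\lambda_n|<1/2}c(\xi)|\varphi(\lambda_n-\xi)|
 \ge\frac12\mean P\qquad(n\in\M).
\end{equation}

We now multiply the formula of Lemma~\ref{lem:voronoi} by
$c(\xi)\omega(\xi)e^{-i\theta}$, take real parts and sum over $\xi$. The
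errors add up to $O(2^M(1+MN)^{\mu/2}T^{-1/4})=O(1)$. The argument of
$e^{i(\beta-\theta)}\varphi(y)$ is at most $3\pi/8$ in absolute value, and
$\cos(3\pi/8)>1/3$. Therefore
\begin{equation*}
 \mean{EQ}\ge\frac{c_1}3\sum_{n\ge1}f(n)
 \sum_{|\xi-\lambda_n|<1/2}c(\xi)\omega(\xi)|\varphi(\lambda_n-\xi)|-O(1).
\end{equation*}
We discard the terms with $n\notin\M$ and apply~\eqref{eq:near} to the
rest.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho=0$ for part~(i) and $\rho=1/2$ for part~(ii). Let $\M$ be one
of the sets in Proposition~\ref{prop:select}, with $M$ large, and define
$T$ and $P$ by~\eqref{eq:riesz}. Then $\log T\ll M$. Any $Q$ as in
Lemma~\ref{lem:resonance} satisfies $|Q|\le2^M\le T$. Since
$E(t)\ll1+t^\mu$, the range $t>T^2$ contributes $O(1)$ to $\mean{EQ}$.
As $\mean P\ge1$ and $W_\rho(M)\to\infty$, the lemma gives
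\begin{equation}\label{eq:main}
 \mean{EQ\,\mathbf 1_{(0,T^2]}}\gg W_\rho(M)\mean P.
\end{equation}
It remains to choose $Q$.

\medskip\noindent\emph{Case 1: $kr_1\not\equiv1,5\pmod8$.}
We take $\omega=1$. We may take $\theta=0$ if $kr_1\equiv2,3,4\pmod8$, and
$\theta=\pi$ if $kr_1\equiv0,6,7\pmod8$. Then $Q=\sigma P$ with
$\sigma=\cos\theta$. Since $P\ge0$, it follows from~\eqref{eq:main} that
\begin{equation*}
 \sigma E(t)\gg W_0(M)\qquad\text{for some }t\in(0,T^2].
\end{equation*}

\medskip\noindent\emph{Case 2: $kr_1\equiv1,5\pmod8$.}
We take $\theta=\beta$ and $\omega(\xi)=\xi H/(\xi^2+H^2)$, where
$H=N^{1/\mu}$. Since $\M\subset[N/4,N]$, each $n\in\M$ has
$\max(1,H/2)\le\lambda_n\le H$. So $|\xi-\lambda_n|<1/2$ implies
$H/4\le\xi\le3H/2$, and then $\omega(\xi)\ge1/5$, as required. Now
$\cos(\xi t+\beta)=\pm\sin\xi t$ and
$\omega(\xi)=\int_0^\infty e^{-u}\sin(\xi u/H)\,du$. Hence
\begin{equation*}
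 Q(t)=\pm\frac12\int_0^\infty
 \bigl(P(t-u/H)-P(t+u/H)\bigr)e^{-u}\,du.
\end{equation*}
For every real $h$, we have
$\mean{P(t+h)}\le\sum_\xi c(\xi)|\varphi(\xi)|\le2\mean P$
by~\eqref{eq:sector}. Since $P\ge0$, this shows that
$\mean{|Q|}\le2\mean P$, and~\eqref{eq:main} yields
\begin{equation*}
 |E(t)|\gg W_{1/2}(M)\qquad\text{for some }t\in(0,T^2].
\end{equation*}

\medskip
In either case put $x=t^\mu/c_0$, so that
$\Delta_K^{(k)}(x)=(c_0x)^\eta E(t)$. The bound $E(t)\ll1+t^\mu$ forces
$x\to\infty$ as $M\to\infty$. Also $\log x\ll\log T\ll M$, and therefore
\begin{equation*}
 x^\eta W_\rho(M)\gg x^\eta W_\rho(\log x)
 =(x\log x)^\eta(\log_2x)^\kappa(\log_3x)^{-\rho\alpha}.
\end{equation*}
Thus Case~1 gives part~(i), with the sign $\sigma$, and Case~2 gives
part~(ii).
\end{proof}

\end{document}
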